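\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ol}{\overline}

\title{Centralizers in Modular Categories\\ and Harada's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, let $h(G)$ be the product of the sizes of the conjugacy classes
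divided by the product of the degrees of the irreducible characters. Harada's
Conjecture~II asserts that $h(G)$ is an integer. The same quotient $h(\C)$ can be formed for
any pre-modular category $\C$ with positive dimensions.

We prove that $h(\C)\ge1$, with equality only if $\C$ is pointed. This rests on a positivity
theorem: the $S$-matrix of the center $\Z(\C)$, restricted to the summands of the object
induced from the unit, is doubly stochastic. The reason is that the two copies of $\C$ in
$\Z(\C)$ centralize each other.

There are three applications. (1) Harada's conjecture holds for all $p$-groups, and hence for
all nilpotent groups. (2) It holds for every group that has an abelian normal subgroup whose
quotient has a Sylow tower. This covers all supersolvable and all metabelian groups. (3) The
number $h(\C)^2$ is an integer for every nilpotent braided fusion category. The conjecture
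for arbitrary finite groups is not settled here.
\end{abstract}

\section{Introduction}

A finite group $G$ has equally many conjugacy classes $K_1,\ldots,K_k$ and irreducible
characters $\chi_1,\ldots,\chi_k$. The class sizes and the character degrees all divide
$|G|$, but in general the two lists cannot be matched so that each degree divides a class
size. In an extraspecial group of order $p^{2n+1}$, for example, no class has more than $p$
elements, while the degree $p^n$ occurs. Harada \cite{har} conjectured that divisibility
nevertheless holds for the products, i.e.\ that
\[ h(G)=\frac{|K_1|\cdots|K_k|}{\chi_1(1)\cdots\chi_k(1)} \]
is always an integer. This is known as Harada's Conjecture~II.

The conjecture has been proved for several families whose characters are known explicitly,
among them the symmetric and alternating groups \cite{hida} and the general linear and
unitary groups \cite{sug}. Kiyota \cite{kiy} proposed a refinement to blocks, which holds
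when the defect groups are abelian. Abe and Chigira \cite{ac} related $h(G)$ to Gram
determinants. To our knowledge the conjecture has remained open for $p$-groups, and it has
not been known in general that $h(G)\ge1$. For $p$-groups these two questions coincide, since
$h(G)$ is then a power of $p$. We answer both by proving that every finite group satisfies
\begin{equation}\label{e-intro}
 \prod_i\chi_i(1)^2\ \le\ \Big(\frac{|G|}{k}\Big)^{k}\ \le\ \prod_i|K_i|^2 .
\end{equation}
The first inequality is that between the geometric and arithmetic means, so the content lies
in the second. A version of it for cosets of a normal subgroup allows an induction. This
yields the conjecture for a class of solvable groups that contains all supersolvable and all
metabelian ones.

For the categorical form of (\ref{e-intro}) we use the idea behind M\"uger's double centralizer theorem \cite{mu1}: the
$S$-matrix of a modular category is a Fourier transform that exchanges a subcategory with its
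centralizer. It follows that multiplication by one subcategory commutes with the Fourier
transform of multiplication by its centralizer. We apply this to the two copies of a
pre-modular category $\C$ inside its center. We obtain two commuting families of
projections, each indexed by the `conjugacy classes' of $\C$. Their joint distribution in a
suitable state has uniform marginals, and Jensen's inequality then gives (\ref{e-intro}) with
$\C$ in place of $G$. For $\C=\Rep G$ this is the distribution of the classes of a random
commuting pair, and the argument reduces to an elementary count.

Several ingredients are known. Conjugacy classes of fusion categories are studied in
\cite{shi}. The summands of the induced unit and their dimensions were determined by Ostrik
\cite{ost}. The description of characters by cosets of a centralizer is in \cite{dgno1}. For
groups, our doubly stochastic matrix is the transition matrix on conjugacy classes of
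Jerrum's Burnside process \cite{jer}.

Section~2 collects what we need about modular categories and centers. Section~3 contains the
positivity theorem and the inequality. In Section~4 we turn to finite groups and prove the
main result, Theorem~\ref{t-main}. Section~5 treats nilpotent braided categories and describes
what is left of the conjecture.

\section{Preliminaries on Modular Categories}

\subsection{Notation}

Categories are $\mathbb{C}$-linear and groups are finite. A pre-modular category is a ribbon
fusion category, cf.\ \cite{egno}. We call it \emph{positive} if $d(X)>0$ for all simple $X$.
Sums and products over objects run through the isomorphism classes of simple objects, so that
$\dim\C=\sum_Xd(X)^2$. The twist is denoted by $\vartheta$.

Let $K(\C)$ be the complexified Grothendieck ring. We give it the inner product
$\langle\cdot,\cdot\rangle$, linear in the first variable, for which the simple objects are
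orthonormal, and the antilinear involution extending $X\mapsto X^*$. Then
$\langle ab,c\rangle=\langle b,a^*c\rangle$, so $K(\C)$ is a commutative $C^*$-algebra. Its
dimension $r$ is the rank of $\C$. Let $\gamma_1,\ldots,\gamma_r$ be its characters and
$e_1,\ldots,e_r$ the corresponding minimal projections. Put $f_j=\sum_X|\gamma_j(X)|^2$.
From $\langle e_j,X\rangle=\ol{\gamma_j(X)}\langle e_j,\one\rangle$ and
$\langle e_j,e_j\rangle=\langle e_j,\one\rangle$ we get
\begin{equation}\label{e-codeg}
 \langle e_j,\one\rangle=1/f_j .
\end{equation}

\begin{defin}
The \emph{class sizes} of a positive pre-modular category $\C$ are the numbers
$c_j=\dim\C/f_j$. Its \emph{Harada number} is
\[ h(\C)=\frac{\prod_jc_j}{\prod_Xd(X)} . \]
\end{defin}

\begin{rema}\label{r-def}
1. For $\C=\Rep G$, the $\gamma_j$ are the evaluations at representatives $x_j\in K_j$.
Column orthogonality gives $f_j=|C_G(x_j)|$. Thus $c_j=|K_j|$ and $h(\Rep G)=h(G)$.

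2. Dimensions and class sizes are multiplicative under $\boxtimes$. If $\C_i$ has rank
$r_i$, it follows that $h(\C_1\boxtimes\C_2)=h(\C_1)^{r_2}h(\C_2)^{r_1}$.
\end{rema}

\subsection{Centralizers and the Fourier transform}

Let $\B$ be a positive modular category. We write $S(X,Y)$ for the trace of the monodromy of
$X$ and $Y$, extended bilinearly to $K(\B)$. The following facts are standard
\cite[Chapter 8]{egno}, \cite{mu1}. For simple $W$, the map $\varphi_W(a)=S(a,W)/d(W)$ is a
character of $K(\B)$. The operator
\[ s:K(\B)\to K(\B),\qquad sa=\frac{1}{\sqrt{\dim\B}}\sum_WS(a,W)\,W \]
is unitary, and $s^2$ is the linear algebra automorphism given by $X\mapsto X^*$. Finally,
\begin{equation}\label{e-bound}
 |S(X,Y)|\le d(X)d(Y)
\end{equation}
for simple $X,Y$, because the eigenvalues of the monodromy are roots of unity and all
dimensions are positive.

For $a\in K(\B)$, let $N_a$ be multiplication by $a$, and let $D_a$ be the diagonal operator
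$D_aW=\varphi_W(a)W$. Since the $\varphi_W$ are characters,
\begin{equation}\label{e-diag}
 sN_a=D_a\,s .
\end{equation}

Let $\K\subset\B$ be a fusion subcategory. Its centralizer $\K'$ consists of the objects
that have trivial monodromy with all of $\K$. Put $\rho_\K=(\dim\K)^{-1}\sum_{Y\in\K}d(Y)Y$.
This element is self-dual, and $Y\rho_\K=d(Y)\rho_\K$ for $Y\in\K$. The double centralizer
theorem is derived in \cite{mu1} from the following fact.

\begin{lemma}[{\cite[Lemma 2.13]{mu1}}]\label{l-mueger}
For simple $W\in\B$, the number $\varphi_W(\rho_\K)$ equals $1$ if $W\in\K'$ and $0$
otherwise. Thus $D_{\rho_\K}$ is the projection onto $K(\K')$.
\end{lemma}

Call simple objects $W,W'$ equivalent if $W'$ is a summand of $Y\otimes W$ for some $Y\in\K$.
The equivalence classes are the \emph{$\K$-cosets}. The first part of the next result is
contained in \cite[Theorem 3.4]{dgno1}.

\begin{prop}\label{p-commute}
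Let $a\in K(\K')$. Then $W\mapsto\varphi_W(a)$ is constant on $\K$-cosets, and $D_a$ commutes
with $N_b$ for all $b\in K(\K)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l-mueger} and (\ref{e-diag}) we have $\rho_\K\cdot s^{-1}a=s^{-1}a$. The
automorphism $s^2$ fixes $\rho_\K$, so $u=sa$ satisfies $\rho_\K u=u$ as well. Hence
$Y^*u=d(Y)u$ for all simple $Y\in\K$. The coefficient of $W$ in $u$ is
$d(W)\varphi_W(a)/\sqrt{\dim\B}$. Comparing coefficients therefore gives
\[ \varphi_W(a)=\sum_{W'}\frac{\langle YW,W'\rangle\,d(W')}{d(Y)d(W)}\ \varphi_{W'}(a). \]
The right hand side is an average, with strictly positive weights, over the summands of
$Y\otimes W$. In a given coset choose $W$ with $\operatorname{Re}\varphi_W(a)$ maximal. Then
the same value is taken on all summands of all $Y\otimes W$, which is to say on the whole
coset. The imaginary part is treated in the same way. So $D_a$ is a scalar on the span of
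each coset, and $N_b$ preserves these spans.
\end{proof}

\subsection{The center}

Let $\C$ be a positive pre-modular category and $\B=\Z(\C)$ its Drinfeld center. Let
$F:\B\to\C$ be the forgetful functor and $I$ its two-sided adjoint. We use the same letters
for the induced linear maps, so that $\langle I(a),z\rangle=\langle a,F(z)\rangle$. Put
$L=I(\one)$. We need four known facts.

\begin{itemize}
\item[(Z1)] $\B$ is modular, $\dim\B=(\dim\C)^2$, and $d(Z)=d(F(Z))$ \cite{mu2}. In
particular $\B$ is positive.
\item[(Z2)] The braiding and its reverse define full tensor embeddings $X\mapsto X^\pm$ of
$\C$ into $\B$, with $F(X^\pm)=X$. Their images $\C^+$ and $\C^-$ are each other's
centralizers \cite[Section 7]{mu2}.
\item[(Z3)] $Z\otimes I(X)\cong I(F(Z)\otimes X)$, and $F(L)\cong\bigoplus_YY\otimes Y^*$
\cite[Section 9.2]{egno}.
\item[(Z4)] $\vartheta_L=\mathrm{id}_L$, and $\Tr\vartheta_{I(X)}=0$ for simple
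$X\not\cong\one$ \cite{ns,ost}.
\end{itemize}

\begin{lemma}\label{l-inv}
$sL=L$.
\end{lemma}

\begin{proof}
Let $Z\in\B$ be simple. By (Z3) and (Z4), $\Tr\vartheta_L=d(L)=\dim\C$. The balancing
identity then gives
\[ \vartheta_Z\,S(L,Z)=\Tr\vartheta_{Z\otimes L}=\Tr\vartheta_{I(F(Z))}
   =\dim\C\cdot\langle F(Z),\one\rangle=\dim\C\cdot\langle Z,L\rangle . \]
If the right hand side is non-zero, then $Z$ is a summand of $L$ and $\vartheta_Z=1$. In
either case $S(L,Z)=\dim\C\cdot\langle Z,L\rangle$. By (Z1) this is the claim.
\end{proof}

\section{Commuting Projections in the Center}

We keep the notation of Subsection 2.3. The first sentence of the following theorem is due to
Ostrik \cite{ost}, and it drops out of the proof. The point is the non-negativity of $M$.

\begin{theorem}\label{t-positive}
The object $L$ is a sum of distinct simple objects $Z_1,\ldots,Z_r$ with $d(Z_j)=c_j$. The
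matrix $M_{jl}=S(Z_j,Z_l)/\dim\C$ satisfies
\begin{itemize}
\item[(i)] $\displaystyle 0\le M_{jl}\le\frac{c_jc_l}{\dim\C}$,
\item[(ii)] $\displaystyle\sum_jM_{jl}=\sum_lM_{jl}=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The embeddings (Z2) induce unital $*$-homomorphisms $a\mapsto a^\pm$ from $K(\C)$ to $K(\B)$.
Define
\[ P_j=N_{e_j^-},\qquad Q_l=D_{e_l^+}=s\,N_{e_l^+}\,s^{-1}. \]
Each of the two families consists of orthogonal projections that add up to the identity.
Since $\C^+$ centralizes $\C^-$, Proposition~\ref{p-commute} shows that $P_jQ_l=Q_lP_j$.

By (Z3) we have $a^+L=a^-L=I(a)$ for all $a\in K(\C)$. Together with Lemma~\ref{l-inv} this
gives
\begin{equation}\label{e-PQ}
 P_jL=I(e_j),\qquad Q_lL=s\,I(e_l).
\end{equation}
Furthermore,
\[ \|P_jL\|^2=\langle I(e_j),L\rangle=\sum_Y\langle e_j,YY^*\rangle
   =\sum_Y\langle e_jY,Y\rangle=1, \]
since the last sum is the trace of multiplication by $e_j$ on $K(\C)$. By (\ref{e-PQ}) we
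also have $\|Q_lL\|=1$.

The projection $Q_l$ is diagonal in the basis of simple objects, and the coefficients of $L$
are non-negative integers. So $Q_lL$ is a single simple object $Z_l$. The $Z_l$ are distinct,
and their sum is $L$. Using (\ref{e-codeg}) and (\ref{e-PQ}) we find
\[ \frac{d(Z_l)}{\dim\C}=\langle Z_l,s\one\rangle=\langle I(e_l),\one\rangle
   =\langle e_l,\one\rangle=\frac1{f_l}, \]
i.e.\ $d(Z_l)=c_l$.

Again by (\ref{e-PQ}), $P_jL=s^{-1}Z_j$. Therefore
\[ M_{jl}=\langle sZ_l,Z_j\rangle=\langle Q_lL,P_jL\rangle=\langle P_jQ_lL,L\rangle . \]
As a product of commuting projections, $P_jQ_l$ is a projection. Hence $M_{jl}\ge0$. The
upper bound in (i) is (\ref{e-bound}). Summing over $j$ gives $\|Q_lL\|^2=1$, and summing
over $l$ gives $\|P_jL\|^2=1$.
\end{proof}

\begin{lemma}\label{l-jensen}
Let $M$ be a non-negative $r\times r$ matrix whose rows and columns all have sum $1$. Suppose
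that $M_{jl}\le u_jv_l$ with $u_j,v_l>0$. Then $\prod_ju_j\prod_lv_l\ge r^{-r}$.
\end{lemma}

\begin{proof}
The numbers $M_{jl}/r$ form a probability distribution with uniform marginals. By concavity of
the logarithm,
\[ -\frac1r\log\Big(\prod_ju_j\prod_lv_l\Big)=\sum_{j,l}\frac{M_{jl}}{r}\log\frac1{u_jv_l}
   \le\log\sum_{j,l}\frac{M_{jl}}{r\,u_jv_l}\le\log r. \qedhere \]
\end{proof}

\begin{theorem}\label{t-ineq}
Every positive pre-modular category $\C$ of rank $r$ satisfies
\[ \prod_Xd(X)^2\ \le\ \Big(\frac{\dim\C}{r}\Big)^r\ \le\ \prod_jc_j^2 . \]
In particular $h(\C)\ge1$, with equality if and only if $\C$ is pointed.
\end{theorem}

\begin{proof}
The first inequality compares the geometric and the arithmetic mean of the $d(X)^2$. The
second is Lemma~\ref{l-jensen}, applied to the matrix of Theorem~\ref{t-positive} with
$u_j=v_j=c_j/\sqrt{\dim\C}$. If $h(\C)=1$, then the two means agree. All $d(X)$ then equal
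$d(\one)=1$, so $\C$ is pointed. Conversely, if $\C$ is pointed, $K(\C)$ is the algebra of an
abelian group of order $r=\dim\C$, and all $c_j$ equal $1$.
\end{proof}

\begin{rema}\label{r-cases}
1. For $\C=\Rep G$ one has
\[ M_{jl}=\frac{1}{|G|}\,\#\{(x,y)\in K_j\times K_l\ |\ xy=yx\}. \]
Properties (i) and (ii) of this matrix can be read off directly. In Section~4 we use the same
matrix for cosets of a normal subgroup.

2. At the other extreme, when $\C$ is modular, the $Z_j$ are the objects
$X^+\otimes(X^*)^-$. The class sizes are then the $d(X)^2$, and $M$ has the entries
$|S(X,Y)|^2/\dim\C$.
\end{rema}

\section{On Harada's Conjecture}

\subsection{Nilpotent groups}

\begin{theorem}\label{t-nilp}
Every finite group satisfies (\ref{e-intro}). Thus $h(G)\ge1$, with equality if and only if
$G$ is abelian. If $G$ is nilpotent, then $h(G)$ is an integer.
\end{theorem}

\begin{proof}
The first two statements are Theorem~\ref{t-ineq} for $\Rep G$. If $G$ is a $p$-group, all
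class sizes and degrees are powers of $p$. So $h(G)=p^m$ with $m\in\mathbb{Z}$, and
$h(G)\ge1$ forces $m\ge0$. A nilpotent group is a direct product of groups of prime power
order, and Remark~\ref{r-def} applies.
\end{proof}

\subsection{Normal subgroups}

When several primes divide $|G|$, an inequality no longer implies divisibility. We therefore
split $h(G)$ into factors that involve only one prime each, and bound these from below.

Let $N$ be a normal subgroup of $G$ and $H=G/N$. For $\theta\in\Irr N$, let $G_\theta$ be its
stabilizer and $H_\theta=G_\theta/N$. \emph{In this subsection we assume that every
$\theta\in\Irr N$ extends to a character $\hat\theta$ of $G_\theta$.} This holds in two cases
that we will use:
\begin{itemize}
\item $|N|$ and $|H|$ are coprime \cite[Corollary 8.16]{isa}.
\item $N$ is abelian and has a complement $U$. Here one puts $\hat\theta(nu)=\theta(n)$ for
$n\in N$ and $u\in U\cap G_\theta$.
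\end{itemize}
We choose the extensions on representatives of the $G$-orbits and transport them by
conjugation. Since $\hat\theta$ is a class function on $G_\theta$, the assignment
$\theta\mapsto\hat\theta$ is then $G$-equivariant.

We regard $a\in H$ as a coset in $G$. Let $\Omega_a$ be the set of $N$-conjugacy classes
contained in $a$, and let $\Theta_a$ be the set of $\theta\in\Irr N$ fixed by $a$. The group
$C_H(a)$ acts on both sets. We write $C_\omega$ and $C_\theta$ for the stabilizers in this
group. The sets of points fixed by $b\in C_H(a)$ are denoted by $\Omega_a^b$ and
$\Theta_a^b$.

\begin{lemma}\label{l-coset}
Let $a\in H$.
\begin{itemize}
\item[(i)] $|\Omega_a^b|=|\Theta_a^b|$ for all $b\in C_H(a)$. In particular, $\Omega_a$ and
$\Theta_a$ have the same number of orbits.
\item[(ii)] Let $\ell$ be a prime not dividing $|N|$. Then the products
$\prod_\omega|C_\omega|$ and $\prod_\theta|C_\theta|$, taken over representatives of the
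orbits, have the same $\ell$-part.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the space of functions on $a$ that are invariant under conjugation by $N$. We give
it the inner product $|N|^{-1}\sum_{y\in a}f(y)\ol{f'(y)}$. We claim that the restrictions
$\hat\theta|_a$, $\theta\in\Theta_a$, form an orthonormal basis of $V$.

Let $G_0$ be the subgroup generated by the coset $a$. For each $y\in a$ we have
$G_0=N\langle y\rangle$, so the $G_0$-class of $y$ is its $N$-class. Hence $V$ is spanned by
the restrictions of the irreducible characters of $G_0$. A character lying over some
$\theta\notin\Theta_a$ is induced from a proper normal subgroup containing $N$, and thus
vanishes on $a$. By Gallagher's theorem \cite[Corollary 6.17]{isa}, the other characters are
the products $\hat\theta\beta$ with $\theta\in\Theta_a$ and $\beta\in\Irr(G_0/N)$, and these
are distinct. So the $\hat\theta|_a$ span $V$, and
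\[ \frac1{|G_0|}\sum_{y\in G_0}\hat\theta(y)\ol{\hat\theta'(y)}\beta(y)
   =\delta_{\theta,\theta'}\,\delta_{\beta,1}. \]
Multiplying by $\ol{\beta(a)}$ and summing over $\beta$ proves orthonormality.

The characteristic functions of the classes $\omega\in\Omega_a$ form a second basis of $V$.
Both bases are permuted by $C_H(a)$. Taking the trace of $b$ gives (i).

For (ii), let $R$ be the localization of $\mathbb{Z}[e^{2\pi i/|G|}]$ at a prime ideal above
$\ell$. The two base change matrices have the entries $\hat\theta(\omega)$ and
$|\omega|\,\ol{\hat\theta(\omega)}/|N|$, and these lie in $R$. So the permutation modules
$R[\Omega_a]$ and $R[\Theta_a]$ are isomorphic. In $R[\Omega_a]$, the invariants modulo the
image of $\sum_{b\in C_H(a)}b$ form the module $\bigoplus_\omega R/|C_\omega|R$, with one
summand per orbit. The same holds for $\Theta_a$. Comparing lengths gives (ii).
\end{proof}

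We define
\[ A=\prod_a\frac{\prod_\omega|\omega|}{\prod_\theta\theta(1)},\qquad\qquad
   B=\prod_a\frac{\prod_\theta|C_\theta|}{\prod_\omega|C_\omega|}. \]
Here $a$ runs through representatives of the conjugacy classes of $H$, while $\omega$ and
$\theta$ run through representatives of the $C_H(a)$-orbits in $\Omega_a$ and $\Theta_a$.

\begin{prop}\label{p-factor}
We have
\[ h(G)=A\,B\prod_{\theta}h(H_\theta), \]
where $\theta$ runs through representatives of the $G$-orbits in $\Irr N$. The rational
numbers $A$ and $B$ involve only primes that divide $|N|$.
\end{prop}

\begin{proof}
Since there are as many classes as characters,
\[ h(G)=\prod_\chi\frac{|G|}{\chi(1)}\Big/\prod_j|C_G(x_j)| . \]
The classes of $G$ correspond to the pairs $(a,\omega)$ of representatives. For $x\in\omega$
we have $|C_G(x)|=|C_N(x)|\,|C_\omega|$. So the denominator equals
$\prod_a\prod_\omega(|N|/|\omega|)\,|C_\omega|$.

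By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{isa}, the irreducible characters
of $G$ are induced from the $\hat\theta\beta$. Here $\theta$ is an orbit representative and
$\beta\in\Irr H_\theta$, and each character occurs once. For such a character,
\[ \frac{|G|}{\chi(1)}=\frac{|N|}{\theta(1)}\cdot\frac{|H_\theta|}{\beta(1)} . \]
The characters over $\theta$ therefore contribute
\[ h(H_\theta)\prod_a\frac{|N|}{\theta(1)}\,|C_{H_\theta}(a)| \]
to the numerator, where $a$ runs through representatives of the classes of $H_\theta$. The
pairs $(\theta,a)$ that occur here represent the $H$-orbits of pairs with
$\theta\in\Theta_a$, and $C_{H_\theta}(a)=C_\theta$. The powers of $|N|$ cancel by
Lemma~\ref{l-coset}(i), and the formula follows.

The numbers $|\omega|$ and $\theta(1)$ divide $|N|$, which proves the last claim for $A$. For
$B$ it is Lemma~\ref{l-coset}(ii).
\end{proof}

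For commuting $a,b\in H$ put $\kappa(a,b)=|\Theta_a\cap\Theta_b|$. This number is symmetric,
it is at least $1$, and it equals $|\Omega_a^b|$ by Lemma~\ref{l-coset}. For a
conjugation-invariant function $\Phi$, counting fixed points gives
\begin{equation}\label{e-burnside}
 \sum_a\sum_\omega\Phi(\omega)=\frac1{|H|}\sum_{ab=ba}\ \sum_{\omega\in\Omega_a^b}\Phi(\omega).
\end{equation}
The sums on the left are over representatives, and the first sum on the right is over all
commuting pairs in $H$. The same formula holds for the sets $\Theta_a$.

\begin{prop}\label{p-A}
$A\ge1$.
\end{prop}

\begin{proof}
Fix commuting $a,b\in H$ and write $\kappa=\kappa(a,b)$. For $\omega\in\Omega_a^b$ and
$\omega'\in\Omega_b^a$ let
\[ M_{\omega\omega'}=\frac1{|N|}\,\#\{(x,y)\in\omega\times\omega'\ |\ xy=yx\}. \]
This is a $\kappa\times\kappa$ matrix with $0\le M_{\omega\omega'}\le|\omega||\omega'|/|N|$.

Let $x\in\omega$. Since $b$ fixes $\omega$, the set $C_G(x)\cap b$ is non-empty, so it is a
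coset of $C_N(x)$. Each of its elements commutes with $x\in a$, and thus lies in a class
belonging to $\Omega_b^a$. The row of $\omega$ therefore has sum $|\omega||C_N(x)|/|N|=1$. By
symmetry the columns have sum $1$ too. Lemma~\ref{l-jensen} now gives the first inequality in
\[ \prod_{\omega\in\Omega_a^b}|\omega|\prod_{\omega'\in\Omega_b^a}|\omega'|
   \ \ge\ \Big(\frac{|N|}{\kappa}\Big)^\kappa
   \ \ge\ \prod_{\theta\in\Theta_a\cap\Theta_b}\theta(1)^2 . \]
The second one holds because $\sum_\theta\theta(1)^2\le|N|$. Take logarithms and sum over all
commuting pairs. By (\ref{e-burnside}), the result is $2|H|\log A\ge0$.
\end{proof}

The factor $B$ measures how differently the centralizers act on classes and on characters.
For abelian $N$ it is controlled by $A$.

\begin{prop}\label{p-AB}
If $N$ is abelian, then $AB\ge1$.
\end{prop}

\begin{proof}
Put $m_a=|\Theta_a|=|\Omega_a|$. All classes $\omega\in\Omega_a$ have the same size, which
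must be $|N|/m_a$. All $\theta$ are linear. So (\ref{e-burnside}) gives
\begin{equation}\label{e-A}
 |H|\log A=\sum_{ab=ba}\kappa(a,b)\log\frac{|N|}{m_a} .
\end{equation}
Applied to $B$, the same formula reads
\begin{equation}\label{e-B}
 |H|\log B=\sum_{a\in H}\Big(\sum_{\theta\in\Theta_a}|C_\theta|\log|C_\theta|
   -\sum_{\omega\in\Omega_a}|C_\omega|\log|C_\omega|\Big).
\end{equation}

Fix $a$, and let $b$ range over $C_H(a)$. Put
\[ T=\sum_b\kappa(a,b)=\sum_{\theta\in\Theta_a}|C_\theta|=\sum_{\omega\in\Omega_a}|C_\omega| . \]
By convexity of $t\log t$, the first inner sum in (\ref{e-B}) is at least $T\log(T/m_a)$.

For the second inner sum, consider the $T$ pairs $(b,\omega)$ with $\omega\in\Omega_a^b$.
The mean of $|C_\omega|\kappa(a,b)/T$ over these pairs is at most
\[ \frac1{T^2}\sum_{\omega\in\Omega_a}|C_\omega|\sum_b\kappa(a,b)=1 . \]
So the mean of its logarithm is at most $0$, which means that
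\[ \sum_{\omega\in\Omega_a}|C_\omega|\log|C_\omega|
   \le\sum_b\kappa(a,b)\log\frac{T}{\kappa(a,b)} . \]

The term of $a$ in (\ref{e-B}) is thus at least $\sum_b\kappa(a,b)\log(\kappa(a,b)/m_a)$. We
add (\ref{e-A}) and use the symmetry of $\kappa$ to obtain
\[ |H|\log(AB)\ \ge\ \sum_{ab=ba}\kappa(a,b)\log\frac{|N|\,\kappa(a,b)}{m_a^2}
   \ =\ \sum_{ab=ba}\kappa(a,b)\log\frac{|N|\,\kappa(a,b)}{m_am_b} . \]
Now $\Theta_a$ and $\Theta_b$ are subgroups of the dual group of $N$. Hence
$m_am_b/\kappa(a,b)=|\Theta_a\Theta_b|\le|N|$, and every term is non-negative.
\end{proof}

\subsection{Groups with a Sylow tower}

\begin{theorem}\label{t-reduce}
Let $N$ be a normal $p$-subgroup of $G$. Assume that $N$ is a Sylow subgroup, or that $N$ is
abelian and has a complement. Then there is an integer $m\ge0$ such that
\[ h(G)=p^m\prod_\theta h(G_\theta/N), \]
where $\theta$ runs through representatives of the $G$-orbits in $\Irr N$.
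\end{theorem}

\begin{proof}
In both cases the results of the preceding subsection apply. By Proposition~\ref{p-factor},
the formula holds with $p^m=AB$ and $m\in\mathbb{Z}$. It remains to show that $AB\ge1$. If
$N$ is abelian, this is Proposition~\ref{p-AB}. If $N$ is a Sylow subgroup, then $B$ is a
power of $p$ and also a quotient of products of divisors of $|G/N|$. So $B=1$, and
Proposition~\ref{p-A} applies.
\end{proof}

Recall that $G$ has a \emph{Sylow tower} if, for some ordering $p_1,p_2,\ldots$ of the primes,
it has a normal Hall $\{p_1,\ldots,p_i\}$-subgroup for every $i$. The property passes to
subgroups and quotients. Every supersolvable group has a Sylow tower.

For a fixed ordering, the groups with a Sylow tower form a saturated formation
\cite[IV.3.4]{dh}. We use one consequence of this \cite[Theorem IV.5.18]{dh}: if the smallest
normal subgroup whose quotient lies in such a formation is abelian, then it has a complement.

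\begin{theorem}\label{t-main}
Let $G$ be a finite group with an abelian normal subgroup whose quotient has a Sylow tower.
Then $h(G)$ is an integer. In particular, Harada's Conjecture~II holds for all supersolvable
groups and for all metabelian groups.
\end{theorem}

\begin{proof}
First let $G$ itself have a Sylow tower. If $G\ne1$, it has a normal Sylow subgroup $N\ne1$.
The groups $G_\theta/N$ are smaller than $G$ and have Sylow towers. So $h(G)\in\mathbb{Z}$ by
Theorem~\ref{t-reduce} and induction.

In general, fix an ordering of the primes for which the given quotient has a Sylow tower. Let
$W$ be the smallest normal subgroup whose quotient has a Sylow tower for this ordering. Then
$W$ is abelian. So $G=W\rtimes U$, where $U$ has a Sylow tower.

We prove the claim for all such semidirect products by induction on $|W|$. The case $W=1$ has
been treated. Otherwise write $W=N\times W'$, where $N\ne1$ is a Sylow subgroup of $W$. Then
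$N$ is an abelian normal subgroup of $G$ with complement $W'\rtimes U$. For $\theta\in\Irr N$
we have $G_\theta/N\cong W'\rtimes U_\theta$, and $U_\theta$ has a Sylow tower. The induction
hypothesis and Theorem~\ref{t-reduce} complete the proof.
\end{proof}

\begin{rema}
1. The last step of the proof uses nothing about $U$ except that its subgroups satisfy the
conjecture. So $h(W\rtimes U)$ is an integer whenever $W$ is abelian and every subgroup of
$U$ satisfies the conjecture. This applies to all groups $U$ as in Theorem~\ref{t-main},
since that class is closed under taking subgroups.

2. As an illustration, take $G=S_4$ and let $N$ be the Klein four-group. The two stabilizers
are $S_3$ and $\mathbb{Z}/2\mathbb{Z}$, with Harada numbers $3$ and $1$. One finds $A=16$ and
$B=1$, in agreement with $h(S_4)=864/18=48$.
\end{rema}

\section{Further Applications}

\subsection{Nilpotent braided categories}

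Theorem~\ref{t-nilp} has a categorical counterpart. We use the following results. A fusion
category of integer Frobenius--Perron dimension has a unique spherical structure with
positive dimensions, and the squares of the dimensions of its simple objects are integers
\cite[Propositions 8.23, 8.24, 8.27]{eno}. In a modular category $\B$, the number
$\dim\B/d(Z)^2$ is an algebraic integer for every simple $Z$ \cite[Lemma 1.2]{eg}. A nilpotent
braided fusion category is a $\boxtimes$-product of braided fusion categories of prime power
dimension \cite{dgno2}.

\begin{theorem}
Let $\C$ be a nilpotent braided fusion category, with its positive spherical structure. Then
$h(\C)^2$ is an integer.
\end{theorem}

\begin{proof}
By Remark~\ref{r-def} we may assume that $\dim\C=p^n$. Then $\dim\Z(\C)=p^{2n}$, so $d(Z)^2$
is a power of $p$ for every simple $Z\in\Z(\C)$. This applies to $d(X)=d(X^+)$ and, by
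Theorem~\ref{t-positive}, to $c_j=d(Z_j)$. Hence $h(\C)^2=p^m$ with $m\in\mathbb{Z}$.
Theorem~\ref{t-ineq} gives $m\ge0$.
\end{proof}

\subsection{The general conjecture}

Our methods also give information about groups that are not solvable.

\begin{prop}
\begin{itemize}
\item[(i)] If $G$ has a normal Sylow $p$-subgroup or a normal $p$-complement, then $p$ does
not divide the denominator of $h(G)$.
\item[(ii)] Let $G$ be a counterexample of smallest order to Harada's Conjecture~II. Then $G$
has no non-trivial normal Sylow subgroup, and every abelian minimal normal subgroup of $G$
lies in the Frattini subgroup.
\end{itemize}
\end{prop}

\begin{proof}
(i) If the Sylow $p$-subgroup $N$ is normal, the groups $G_\theta/N$ have order prime to $p$,
and Theorem~\ref{t-reduce} gives the claim. If $N$ is a normal $p$-complement, we use
Proposition~\ref{p-factor}. The factor $AB$ does not involve $p$. The groups $H_\theta$ are
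$p$-groups, so the $h(H_\theta)$ are integers by Theorem~\ref{t-nilp}.

(ii) An abelian minimal normal subgroup has prime power order. If it is not contained in some
maximal subgroup, then that subgroup is a complement. Both claims now follow from
Theorem~\ref{t-reduce} and the minimality of $G$.
\end{proof}

Two obstacles remain, and we have not overcome either. The first occurs when the characters
of $N$ do not extend to their stabilizers. The groups $H_\theta$ must then be replaced by
twisted group algebras, and the fixed point counts of Lemma~\ref{l-coset} acquire phases. For
this reason the conjecture is still open for general solvable groups. The second is a
non-abelian minimal normal subgroup. Its order involves several primes, and an inequality such
as Proposition~\ref{p-A} does not separate them.

\end{document}
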